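\documentclass[preprint,aps,prd,floatfix]{revtex4-2}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\tl}{\theta_{(\ell)}}
\newcommand{\tn}{\theta_{(n)}}

\begin{document}

\title{Geometric surfaces without symmetry: Locating apparent horizons and wormhole throats to all orders, and obstructions to exact detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNutt, Julius, Gorban, Mattingly, Brown and Cleaver characterized spherically symmetric apparent horizons and wormhole throats by curvature invariants. We extend this characterization to an open set of metrics with no symmetry. Every metric near a non-degenerate spherical black hole or wormhole is shown to contain a canonical tube of marginal spheres. We construct explicit ratios $J_N$ of scalar polynomial invariants whose zero-sets lie within $O(\epsilon^N)$ of this tube, where $\epsilon$ measures the departure from symmetry, together with invariants that distinguish horizons from throats. For analytic perturbations the $J_N$ converge and the limit locates the tube exactly. We then show that the limit cannot be replaced by an invariant of finite order: for a generic metric, no spacelike or timelike marginally trapped tube is a regular zero-set of any scalar polynomial invariant, even one fitted to that metric. Finally, we construct vacuum perturbations of a region around the Schwarzschild horizon in which no dynamical horizon is characterized by local invariants of any kind. For apparent horizons, this is a counterexample to the conjecture that physically significant surfaces are geometric surfaces.
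\end{abstract}

\maketitle

\section{Introduction}

The boundary of a dynamical black hole and the throat of a dynamical wormhole are both described by closed surfaces on which a family of light rays has zero expansion \cite{Hayward,HV}. Such surfaces are normally found by choosing a slicing of spacetime and solving an elliptic equation on each slice, and different slicings give different answers \cite{AG}. A curvature invariant is evaluated point by point and involves no slicing. It is therefore natural to ask how far curvature invariants can replace the usual construction.

For stationary black holes, Page and Shoom found scalar polynomial curvature invariants (SPIs) that vanish on the horizon \cite{PS}. Coley, McNutt and Shoom conjectured that dynamical black holes also have a {\it geometric horizon} (GH) defined by the vanishing of invariants, and showed that the spherically symmetric apparent horizon is one \cite{CMS,CM}. McNutt {\it et al.} \cite{GS} showed that the relevant invariant,
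\begin{equation}
J=4I_1\,C_{abcd;e}C^{abcd;e}-|\nabla I_1|^2,\qquad I_1=C_{abcd}C^{abcd},
\end{equation}
also vanishes on spherically symmetric wormhole throats. They separated the two cases using ratios of SPIs, called scalar rational invariants (SRIs). They further defined a {\it geometric surface} (GS) as one specified by equations and inequalities on curvature invariants, and conjectured that every physically significant surface is characterized in this way.

Exact results of this kind have also been obtained for the Szekeres models \cite{Szekeres}, for spherical Brans--Dicke solutions \cite{BD} and for warped products \cite{Borissova}, and binary mergers have been examined numerically \cite{PCS}. To our knowledge, the proven results for dynamical horizons and throats all concern special families of metrics. The GH defined by the algebraically preferred null frame is not expected to be marginally trapped in general \cite{Frame,GS}. This leaves two questions. Can other invariants locate a true horizon or throat once all symmetry is broken? If so, can they do it exactly?

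We answer the first question near spherical symmetry, to every order in the perturbation, and exactly for analytic perturbations if a convergent series of invariants is allowed (Theorem \ref{thm:main}). For the second, we prove that an invariant of finite order generically cannot have such a hypersurface as a regular zero-set (Theorem \ref{thm:generic}). In vacuum, even invariants of infinite order can fail (Theorem \ref{thm:vacuum}). Both negative results allow any choice of slicing.

The paper is arranged as follows. The rest of this section fixes the definitions. In section \ref{sec:sph} we write the areal radius of a spherically symmetric metric in terms of an SRI. In section \ref{sec:series} we use this SRI to build the invariants $J_N$. Section \ref{sec:finite} treats general invariants of finite order, and section \ref{sec:vac} tests the GS conjectures in vacuum. Section \ref{sec:end} summarizes the results and their limits.

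\subsection{Marginal surfaces, apparent horizons and throats}

Spacetimes are smooth and four-dimensional, with signature $(-+++)$. Let $S$ be a closed connected spacelike surface with future null normals $\ell,n$, where $\ell\cdot n=-1$. Its metric is $\bar q_{ab}=g_{ab}+2\ell_{(a}n_{b)}$, with connection $\nabla_S$. The expansions are $\tl=\bar q^{ab}\nabla_a\ell_b$ and $\tn=\bar q^{ab}\nabla_an_b$, and $S$ is {\it marginal} if $\tl=0$.

When a marginal surface is displaced along $\alpha\ell+\beta n$ plus any tangent vector, the expansion varies by \cite{AMS}
\begin{equation}
\delta\tl=-G\alpha+\mathcal L\beta,\qquad
G=|\sigma|^2+R_{ab}\ell^a\ell^b,\qquad
\mathcal L=\nabla_S^2+X\cdot\nabla_S+X_0. \label{var}
\end{equation}
Here $\sigma$ is the shear of $\ell$, and $X,X_0$ are smooth coefficients. We write $D\tl=-G$ and $\Delta\tl=X_0$ for the variations along $\ell$ and $n$.

A {\it tube} is an embedded hypersurface $\Hh\cong(\text{interval})\times S$ whose leaves are marginal. Following \cite{GS}, it is an {\it apparent horizon} if
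\begin{equation}
\tn<0\quad\text{and}\quad\Delta\tl<0
\end{equation}
for some scaling of the normals, and a {\it Hochberg--Visser (HV) throat} if $D\tl\ge0$. We call a tube {\it transverse} if $\ell$ is nowhere tangent to it. Every spacelike or timelike tube is transverse. An invariant $F$ {\it detects} $\Hh$ if $F=0$ and $dF\neq0$ at every point of $\Hh$.

\section{The spherically symmetric background}\label{sec:sph}

Consider a metric
\begin{equation}
g_0=g_{(2)}+R^2d\Omega^2,
\end{equation}
where $g_{(2)}$ is a two-dimensional Lorentzian metric. Let $\Hh_0\cong[0,1]\times S^2$ be a tube of symmetry spheres on which
\begin{equation}
\tn\neq0,\qquad D\tl\neq0,\qquad I_1\neq0. \label{nondeg}
\end{equation}
These are the working assumptions of \cite{GS}. In the advanced coordinates used there, the first two read $R_{,r}\ne0$ and $m_{,v}\neq0$ on $R=2m$, and the third is needed to normalize $J$. No field equations are imposed.

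For an arbitrary metric with Ricci scalar $\mathcal R$, define
\begin{align}
H_a&=\frac{8\,C_a{}^{bcd}\nabla^eC_{ebcd}-\nabla_aI_1}{6I_1},\qquad \chi=H_aH^a,\\
A&=\frac12\mathcal R+2\nabla_aH^a-3\chi
-\frac{R_{ab}H^a\nabla^b\chi+|\nabla\chi|^2}{H^a\nabla_a\chi}. \label{A}
\end{align}
The first term of $H_a$ is familiar from the theory of conformally Einstein metrics \cite{KNT}. Ferrando and S\'aez have described spherically symmetric metrics by curvature concomitants \cite{FS}. The next lemma is in the same spirit, and gives a rational formula that is regular on $\Hh_0$.

\begin{lem}\label{lem:A}
For the metric $g_0$, the SRI $A$ is defined near $\Hh_0$ and equals $R^{-2}$. With $p=\frac12|\nabla A|^2$, we have on $\Hh_0$
\begin{equation}
\nabla^aA=A\,\tn\,\ell^a,\qquad p=0,\qquad \nabla A\cdot\nabla p\neq0. \label{seed}
\end{equation}
\end{lem}

\begin{proof}
The metric $\hat g=R^{-2}g_0$ is a product of two surfaces. Its Weyl tensor is a parallel tensor multiplied by the sum $\hat\psi$ of their Gaussian curvatures, and $I_1$ is a positive constant times $R^{-4}\hat\psi^2$. The conformal rule
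$\nabla_aC^a{}_{bcd}=\hat\nabla_aC^a{}_{bcd}+(\partial_a\ln R)C^a{}_{bcd}$ then gives
\[
\nabla^eC_{ebcd}=\left(3\nabla^e\ln R+\tfrac12\nabla^e\ln I_1\right)C_{ebcd}.
\]
Contracting with $C_a{}^{bcd}$ and using $C_a{}^{bcd}C_{ebcd}=\frac14I_1g_{ae}$, we find $H_a=\nabla_a\ln R$. Hence
\[
H^a=-\tfrac12(\tn\ell^a+\tl n^a),\qquad \chi=-\tfrac12\tl\tn .
\]
On $\Hh_0$ this gives $H^a\nabla_a\chi=\frac14\tn^2D\tl\neq0$, so $A$ is defined.

Let $\kappa$ be the Gaussian curvature of $g_{(2)}$. The Ricci tensor restricted to the radial plane is $\kappa g_{(2)}-2R^{-1}\nabla\nabla R$, and the angular part is $(R^{-2}-\nabla_aH^a)\bar q$. It follows that
\[
R_{ab}H^b=(\kappa-2\chi)H_a-\nabla_a\chi,\qquad
\tfrac12\mathcal R=\kappa+R^{-2}+\chi-2\nabla_aH^a .
\]
By the first identity the fraction in \eqref{A} is $\kappa-2\chi$. The second then gives $A=R^{-2}$. Finally $\nabla A=-2AH$ and $p=2A^2\chi$, which yield \eqref{seed}.
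\end{proof}

\section{Ratios of scalar polynomial invariants without symmetry}\label{sec:series}

Given a foliation by null hypersurfaces, the points where their expansion has a simple zero along the generators form a tube \cite{Hayward,BM}. We will select the foliation invariantly. By \eqref{seed}, $A$ satisfies the eikonal equation on $\Hh_0$. For any nearby metric we can correct it to an exact solution by a power series in $p$, and the coefficients turn out to be SRIs.

Set $A_0=A$ and
\begin{equation}
A_{j+1}=-\frac{1}{2(j+1)}\sum_{i=0}^{j}\nabla A_i\cdot\nabla A_{j-i}, \label{rec}
\end{equation}
so that $A_1=-p$ and $2A_2=\nabla A\cdot\nabla p$. Writing $[t^j]$ for the coefficient of $t^j$ in a formal series, define
\begin{equation}
u_N=A-\sum_{j=1}^N\frac{p^{\,j+1}}{j(j+1)}\,
[t^{j-1}]\left(2A_2+3A_3t+4A_4t^2+\cdots\right)^{-j}. \label{uN}
\end{equation}
For example,
\[
u_2=A-\frac{p^2}{4A_2}+\frac{A_3\,p^3}{8A_2^3}.
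\]
The invariants we need are
\begin{equation}
J_N=\Box u_N,\qquad P_N=\nabla u_N\cdot\nabla J_N,\qquad Q_N=|\nabla J_N|^2. \label{JN}
\end{equation}
They are SRIs, given by the same formulas for every metric. Their denominators are non-zero near $\Hh_0$ by Lemma \ref{lem:A}, so clearing denominators in $J_N$ gives an SPI with the same zero-set. Distances below are measured with any fixed auxiliary Riemannian metric.

\begin{thm}\label{thm:main}
Let $g_0$ and $\Hh_0$ satisfy \eqref{nondeg}. There is an integer $m_0$ such that every smooth metric $g$ sufficiently $C^{m_0}$-close to $g_0$ near $\Hh_0$ contains a transverse tube of spheres $\Hh_g$ near $\Hh_0$. Apart from where it is cut off, this tube is determined by $g$ alone. It is an apparent horizon if $\Hh_0$ is one, and an HV throat if $\Hh_0$ is one.

For every smooth family $g_\epsilon$ through $g_0$, every $N\geq2$ and small $\epsilon$, the following hold.
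\begin{enumerate}
\item[(a)] Near $\Hh_0$, the zero-set of $J_N$ is a regular hypersurface at distance $O(\epsilon^N)$ from $\Hh_{g_\epsilon}$.
\item[(b)] On $\Hh_{g_\epsilon}$, for an invariantly defined scaling of the normals,
\begin{equation}
D\tl=P_N+O(\epsilon^{N-1}),\qquad
\Delta\tl=-\frac{Q_N}{2P_N}+O(\epsilon^{N-1}). \label{signs}
\end{equation}
\item[(c)] If $g_\epsilon(x)$ is real-analytic in $(\epsilon,x)$, then $J_N,P_N,Q_N$ converge with all derivatives as $N\to\infty$, on a fixed neighbourhood of $\Hh_0$ and a fixed interval of $\epsilon$. The limit $J_\infty$ detects $\Hh_{g_\epsilon}$, and \eqref{signs} holds for the limits without error terms.
\end{enumerate}
\end{thm}

\begin{proof}
{\it The optical function.} Near $\Hh_0$, solve the Hamilton--Jacobi problem
\begin{equation}
\partial_t\mathcal A+\tfrac12|\nabla\mathcal A|^2=0,\qquad \mathcal A(0,x)=A(x), \label{HJ}
\end{equation}
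where $t$ is an auxiliary variable. The method of characteristics gives a smooth solution for $|t|<t_0$, with $t_0$ uniform for $g$ near $g_0$. Comparing powers of $t$ shows that its Taylor coefficients are the $A_j$ of \eqref{rec}.

Put $T(t,x)=\mathcal A-A+pt$. At $t=0$ we have $T=\partial_tT=0$ and $\partial_t^2T=2A_2\ne0$. The equation $\partial_tT(\tau,x)=\lambda$ therefore has a unique small solution $\tau(\lambda,x)$ for $|\lambda|<\lambda_0$, again uniformly. Let
\[
\Lambda(\lambda,x)=T(\tau,x)-\lambda\tau,\qquad\text{so that}\qquad
\Lambda(0,x)=0,\quad\partial_\lambda\Lambda=-\tau .
\]
Since $p=0$ on $\Hh_0$ for $g_0$, we may shrink the neighbourhoods of $\Hh_0$ and $g_0$ so that $|p|<\lambda_0$. Define
\begin{equation}
u(x)=A(x)+\Lambda(p(x),x)=\mathcal A\big(\tau(p(x),x),x\big).
\end{equation}
At $t=\tau(p(x),x)$ we have $\partial_t\mathcal A=0$. Hence $\nabla u$ equals $\nabla\mathcal A$ evaluated at this $t$, and \eqref{HJ} gives $|\nabla u|^2=0$. Where $p=0$ we have $u=A$ and $\nabla u=\nabla A$. Thus $\nabla u$ is a non-zero, affinely parametrized null geodesic field near $\Hh_0$, with expansion
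\[
\Theta=\Box u .
\]
These functions depend smoothly on parameters in the metric. They depend continuously on $g$ in any $C^j$ norm, with a finite loss of derivatives.

{\it The tube.} For $g_0$ the function $u$ is spherically symmetric. By \eqref{seed} and continuity, $\nabla u=f\ell$ with $f\neq0$, so $\Theta=f\tl$. On $\Hh_0$ we get
\[
\Theta=0,\qquad\nabla u\cdot\nabla\Theta=f^2D\tl\neq0 .
\]
Since $\nabla u\cdot\nabla u=0$, it follows that $du\wedge d\Theta\ne0$. So $u$ is strictly monotone along $\Hh_0$, and $u$, $\Theta$ and the angles form a coordinate system near $\Hh_0$. They remain one for nearby $g$. Let $\Hh_g$ be the set where $\Theta=0$ and $u$ has the same range as on $\Hh_0$.

The level sets of $u$ in $\Hh_g$ are spheres. Each is a cross-section of a null hypersurface $u=\text{const}$, because $\nabla u\cdot\nabla\Theta\neq0$. It is therefore spacelike, with null normal $\nabla u$ and expansion $\Theta=0$. Hence $\Hh_g$ is a transverse tube. The inequalities defining an apparent horizon are strict, and so is the flare-out inequality under \eqref{nondeg}. Both persist by continuity.

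Choose $\ell=\pm\nabla u$ to be future pointing. Then $n(u)=\mp1$ is constant, so displacement along either $\ell$ or $n$ keeps a leaf inside a level set of $u$ to first order. The variations $D\tl$ and $\Delta\tl$ are thus directional derivatives of $\pm\Theta$. As $\nabla\Theta$ is normal to the leaves,
\begin{equation}
\nabla u\cdot\nabla\Theta=D\tl,\qquad |\nabla\Theta|^2=-2\,D\tl\,\Delta\tl
\qquad\text{on }\Hh_g. \label{exact}
\end{equation}

{\it The approximation.} By Lagrange inversion, the coefficient of $\lambda^j$ in the Taylor series of $\tau$ is
\[
\frac1j\,[t^{j-1}]\left(2A_2+3A_3t+\cdots\right)^{-j}.
\]
Hence $u_N-A$ is the Taylor polynomial of $\Lambda(\cdot,x)$ of degree $N+1$, evaluated at $\lambda=p(x)$. By Taylor's theorem, $u-u_N$ is $p^{N+2}$ times a smooth function of $(\epsilon,x)$. Differentiating gives
\begin{equation}
\Theta-J_N=p^Nr_N,\qquad \nabla\Theta-\nabla J_N=p^{N-1}r_N', \label{rem}
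\end{equation}
with $r_N$ and $r_N'$ smooth in $(\epsilon,x)$.

For $\epsilon=0$ and $N\geq2$, this gives $J_N=0$ and $dJ_N=d\Theta\neq0$ on $\Hh_0$. For small $\epsilon$, the derivative of $J_N$ along $\nabla u$ is then bounded away from zero near $\Hh_0$. On $\Hh_{g_\epsilon}$ we have $p=O(\epsilon)$, so $J_N=O(\epsilon^N)$ there. Part (a) follows from the implicit function theorem, and part (b) from \eqref{exact} and \eqref{rem}.

In the analytic case $\mathcal A$, $\tau$ and $\Lambda$ are analytic in all their arguments, including $\epsilon$. By compactness, the Taylor series of $\Lambda$ in $\lambda$ converges uniformly for $|\lambda|\le\lambda_1$, for some $\lambda_1>0$, when $(\epsilon,x)$ lies in a complex neighbourhood of $\{0\}\times\Hh_0$. Shrink this neighbourhood so that $|p|<\lambda_1$. Then $u_N\to u$ uniformly on it, and Cauchy's estimates give convergence of all derivatives on a smaller one. Thus $J_\infty=\Theta$, which proves (c).
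\end{proof}

In the setting of part (c), the two kinds of surface are identified by
\begin{align}
J_\infty=0,\quad P_\infty>0 &\qquad\text{(HV throat)},\\
J_\infty=0,\quad P_\infty Q_\infty>0 &\qquad\text{(apparent horizon, when $\tn<0$)}.
\end{align}
In spherical symmetry the same conditions are already exact with $N=2$, which recovers the conclusion of \cite{GS}.

\section{Curvature invariants of finite order}\label{sec:finite}

The derivative order of $J_N$ grows with $N$. Since a spacetime contains a great many tubes, one might hope that a single well-chosen invariant detects at least one of them. We now show that generically this does not happen.

By an {\it analytic family of invariants} we mean a real-analytic function $F(c,\zeta)$, on an open domain, of finitely many parameters $c\in\mathbb R^d$ and of the jet $\zeta=(g_{ab},\partial g_{ab},\dots,\partial^{k_0}g_{ab})$, whose value $F_c[g](x)$ is independent of the coordinates. The SPIs of bounded order and degree, with arbitrary real coefficients, form such a family, and so do their ratios. All SPIs and SRIs are therefore contained in countably many families.

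\begin{thm}\label{thm:generic}
Fix a four-manifold and countably many analytic families of invariants. For a residual, and hence dense, set of Lorentzian metrics in the Whitney $C^\infty$ topology, no member of these families detects any transverse tube. In particular, for a generic metric no SPI or SRI detects a spacelike or timelike tube, even if its order and coefficients are chosen to suit the metric.
\end{thm}

The proof assigns to each leaf a number that must vanish if a nearby hypersurface is again a tube. We then show that this number can be changed by perturbing the metric.

\subsection{An obstruction attached to a leaf}

Let $\Hh$ be a transverse tube for a metric $g_*$. Choose coordinates $(s,y,w)$, with $y\in S$, in which $\Hh=\{w=0\}$, the leaves are $s=\text{const}$, and $\partial_w=\ell$ on $\Hh$. Fix a leaf $S_0=\{s=s_0\}$. For $g$ near $g_*$ and small functions $W(s,y)$ and $\phi(y)$, consider the surface
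\[
y\mapsto\big(s_0+\phi(y),\;y,\;W(s_0+\phi(y),y)\big),
\]
which lies in the graph of $W$. Let $\theta(g,W,\phi)$ be its expansion along the null normal near $\ell$, scaled so that $dw(\ell)=1$.

Write $\partial_s=\alpha\ell+\beta n$ plus a vector tangent to $S_0$. Transversality means that $\beta$ never vanishes. By \eqref{var}, the linearization of $\theta$ in $\phi$ at $(g_*,0,0)$ is the elliptic operator
\[
\mathcal M\phi=\mathcal L(\beta\phi)-G\alpha\phi .
\]
All leaves are marginal, so $\mathcal M1=0$. The principal eigenvalue is therefore zero, the kernel consists of the constants, and the kernel of the adjoint is spanned by a positive function $\psi$ \cite[Lemma 4.1]{AMS}. We normalize it by $\int_{S_0}\psi=1$.

It follows that $(\phi,K)\mapsto\mathcal M\phi-K$ is an isomorphism from $\{\phi\in C^{2,1/2}:\int_{S_0}\phi=0\}\times\mathbb R$ onto $C^{0,1/2}$. By the implicit function theorem there are a unique small $\phi$ and a unique small constant $K=K(g,W)$ with
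\begin{equation}
\theta(g,W,\phi)=K,\qquad \int_{S_0}\phi=0. \label{K}
\end{equation}
For each $j$, the function $K$ is of class $C^j$ when $g$ and $W$ carry a sufficiently high $C^m$ norm. It has three further properties.

\begin{enumerate}
\item[(K1)] $K(g,W)$ depends only on $W$ and the 1-jet of $g$ along its graph, near $S_0$. The derivative $\partial_WK$ depends on $g$ only through its 2-jet there. This holds because the expansion of a surface involves only the 1-jet of the metric on that surface.
\item[(K2)] If the graph of $W$ contains a tube for $g$ whose parametrization and null normal are sufficiently $C^3$-close to those of $\Hh$, then $K(g,W)=0$. Indeed, its leaves near $S_0$ are graphs of small functions $\phi$, and by the intermediate value theorem one of them has $\int\phi=0$.
\item[(K3)] Differentiating \eqref{K} at $(g_*,0)$ and integrating against $\psi$ gives
\begin{equation}
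dK(h,\dot W)=\int_{S_0}\psi\,\big(\delta_h\theta-G\dot W\big), \label{dK}
\end{equation}
where $\delta_h\theta$ is the change in the expansion of the fixed surface $S_0$ under the metric variation $h$.
\end{enumerate}

Suppose now that $F_{c_*}[g_*]$ detects $\Hh$. For $(g,c)$ near $(g_*,c_*)$, the zero-set of $F_c[g]$ near $S_0$ is the graph of a function $W(g,c)$. Our obstruction is
\begin{equation}
\omega(g,c)=K\big(g,W(g,c)\big).
\end{equation}
As Theorem \ref{thm:main} suggests, $\omega$ may vanish to high order at $g_*$. The key fact is that the order is finite for a suitable leaf.

\begin{lem}\label{lem:flat}
There are a leaf $S_0$, a smooth symmetric tensor $h$ and an integer $j\ge1$ such that
\[
\frac{d^j}{dt^j}\,\omega(g_*+th,c_*)\Big|_{t=0}\neq0 .
\]
The support of $h$ may be taken in any neighbourhood of $S_0$.
\end{lem}

\begin{proof}
The last statement follows from (K1) by cutting off $h$. We suppress $c_*$.

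If $G\equiv0$ on $\Hh$, take $h=wg_*$. The area element is multiplied by $1+tw$, so $\delta_h\theta=1$, and \eqref{dK} gives $d\omega(h)=1$. We may therefore assume that $G\neq0$ at some $x_0\in\Hh$. All perturbations will be supported in a small coordinate ball $O$ about $x_0$, chosen so that $G\ne0$ on $\Hh\cap O$.

{\it Step 1: the effective order.} Let $\zeta_0$ be the jet of $g_*$ at $x_0$. Since $d(F[g_*])\neq0$, the differential of $F$ on jet space is non-zero at $\zeta_0$. So $Y=\{F=0\}$ is a connected analytic hypersurface in a suitable small box about $\zeta_0$.

Let $k$ be the largest order $|\gamma|$ for which some $\partial F/\partial(\partial^\gamma g_{ab})$ is not identically zero on $Y$. The coordinate vector fields of higher order are tangent to $Y$. Freezing those variables at their values in $\zeta_0$ therefore changes neither $Y$ nor the regularity of the zero. As $\omega$ depends only on the zero-set, we may assume that $F$ has order $k$ in $O$.

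We have $k\geq2$. For any $x$ near $x_0$, a coordinate change close to the identity makes the 1-jet of $g_*$ at $x$ equal to its 1-jet at $x_0$. If $k\le1$, the coordinate independence of the zero-set would force $F[g_*]$ to vanish on an open set, contrary to $d(F[g_*])\neq0$.

{\it Step 2: the symbol.} For a constant symmetric matrix $e_{ab}$ and a covector $\xi$, put
\[
\Sigma(\xi)=\sum_{|\gamma|=k}\frac{\partial F}{\partial(\partial^\gamma g_{ab})}\,e_{ab}\,\xi^\gamma,
\qquad \Sigma[g]=\Sigma\big(d(F[g])\big).
\]
Choose $e$ so that the polynomial $\Sigma(\xi)$ is non-zero at some point of $Y$. The quantity $\Sigma[g]$ is an analytic function on the connected manifold $Y'$ of $(k+1)$-jets lying over $Y$.

This function is not identically zero. Over the chosen point, placed at $x=0$, adding $e_{ab}(\xi\cdot x)^{k+1}/(k+1)!$ to the metric preserves the $k$-jet and adds $\Sigma(\xi)\xi$ to $d(F[g])$. These increments span the cotangent space, so $d(F[g])$ can be given any value.

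Consequently $\Sigma[g]$ has a finite order of vanishing at every point of $Y'$. Choose $x_1\in\Hh\cap O$ so that this order, at the jet of $g_*$ at $x_1$, takes its least value $q\geq0$. Let $S_0$ be the leaf through $x_1$. Take a curve in $Y'$ through that jet along which $\Sigma[g]$ vanishes to order exactly $q$. Realize it as the jet at $x_1$ of a smooth family of metrics $g_t$, equal to $g_*$ for $t=0$ and outside $O$.

Write $F_t=F[g_t]$, and parametrize its zero-set $Z_t$ by $(s,y)$. By the minimality of $q$, near $x_1$ we have
\begin{equation}
\Sigma[g_t]\big|_{Z_t}=t^q\,\Sigma_1(t,s,y), \label{order}
\end{equation}
where $\Sigma_1$ is smooth and $\Sigma_1(0,x_1)\neq0$.

{\it Step 3: a mixed derivative.} Let $\eta$ be a cut-off function supported close to $x_1$, with $\eta(x_1)=1$. Consider
\begin{equation}
g_{t,\mu,\nu}=g_t+\eta\left(\mu\,\frac{F_t^{\,k}}{k!}+\nu\,\frac{F_t^{\,k+1}}{(k+1)!}\right)e,
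\qquad z=\eta\,\Sigma[g_t].
\end{equation}
At $\mu=0$ this metric has the same $k$-jet as $g_t$ along $Z_t$, so the zero-set of $F$ is still $Z_t$. On $Z_t$, at $\mu=0$, the chain rule gives
\[
\partial_w\big(F[g_{t,\mu,\nu}]\big)=(1+\nu z)\,\partial_wF_t,\qquad
\partial_\mu\big(F[g_{t,\mu,\nu}]\big)=z .
\]
The zero-set therefore moves at the rate
\[
\partial_\mu W\big|_{\mu=0}=-\frac{z}{(1+\nu z)\,\partial_wF_t}.
\]

Because $k\ge2$, the term in $\mu$ has vanishing 1-jet on $Z_t$, and the term in $\nu$ has vanishing 2-jet there. By (K1), the first term affects $\partial_\mu\omega|_{\mu=0}$ only through $W$, and the linear functional $E_t=\partial_WK$ at $\mu=0$ is independent of $\nu$. Thus $\partial_\mu\omega=E_t(\partial_\mu W)$ at $\mu=0$, and
\[
\partial_\nu\partial_\mu\,\omega(g_{t,\mu,\nu})\big|_{\mu=\nu=0}
=E_t\!\left(\frac{z^2}{\partial_wF_t}\right).
\]
By \eqref{dK} and \eqref{order}, this equals
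\begin{equation}
-\,t^{2q}\int_{S_0}\frac{\psi\,G\,\eta^2\,\Sigma_1^2}{\partial_wF_t}\bigg|_{t=0}+O(t^{2q+1}).
\end{equation}
The integrand has a fixed sign and is non-zero at $x_1$, so the integral does not vanish.

By the chain rule, some derivative $d^j\omega$ at $g_*$, with $1\le j\le2q+2$, is non-zero on smooth directions. It is a symmetric multilinear form, so by polarization $d^j\omega(h,\dots,h)\neq0$ for some smooth $h$.
\end{proof}

\subsection{Generic metrics}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
There are countably many families and countably many closed surfaces, so we may fix one of each. Let $\mathcal Z$ be the set of triples $(g,c,\iota)$, where $\iota$ is an embedding of $[0,1]\times S$, with its null normal, as a transverse tube detected by $F_c[g]$. Give $\mathcal Z$ the topology of smooth convergence on compact sets. This topology is second countable. It therefore suffices to show that every $(g_*,c_*,\iota_*)\in\mathcal Z$ has a neighbourhood whose metrics lie in a set that is closed and nowhere dense in the Whitney topology.

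Let $d$ be the number of parameters. Apply Lemma \ref{lem:flat} to $d+1$ disjoint pieces of the tube. We obtain functions $\omega_i$, compactly supported tensors $h_i$ and integers $j_i$, for $i=0,\dots,d$. By (K1) we can arrange that $\omega_i$ is unaffected by $h_{i'}$ for $i'\neq i$.

Choose a compact ball $B$ about $c_*$, and a closed neighbourhood $\mathcal V$ of $g_*$ defined by a $C^m$ bound on a compact set. Take them so small that, on a neighbourhood of $\mathcal V\times B$, each $\omega_i$ is defined and its $j_i$-th derivative along $h_i$ is non-zero. Let
\[
\mathcal C=\{g\in\mathcal V:\ \omega_0(g,c)=\dots=\omega_d(g,c)=0\ \text{for some }c\in B\}.
\]
This set is closed because $B$ is compact. By (K2) it contains the metric of every triple in $\mathcal Z$ near $(g_*,c_*,\iota_*)$.

Suppose that $g$ is an interior point of $\mathcal C$. Then $g+\sum_it_ih_i\in\mathcal C$ for all small $(t_0,\dots,t_d)$. On these metrics $\omega_i$ is a smooth function of $(t_i,c)$ alone. At each of its zeros there is a $j<j_i$ with $\partial_{t_i}^j\omega_i=0$ and $\partial_{t_i}^{j+1}\omega_i\neq0$. Its zero-set is thus covered by countably many smooth graphs $t_i=t_i(c)$.

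It follows that all small $(t_0,\dots,t_d)$ lie in a countable union of smooth images of open subsets of $\mathbb R^d$. Such a union has measure zero in $\mathbb R^{d+1}$, a contradiction. So $\mathcal C$ is nowhere dense. Residual sets are dense because the Whitney topology has the Baire property.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:generic} apply together near any spherical background satisfying \eqref{nondeg}. Every nearby metric has a horizon or throat, and invariants locate it to any prescribed order, but for a dense set of these metrics no SPI detects it. By density, such metrics can be chosen to retain any strict energy inequality obeyed by the background.

\section{The geometric surface conjectures in vacuum}\label{sec:vac}

The first two conjectures of \cite{GS} propose invariant definitions of horizons and throats. The third asserts that a surface of physical significance is characterized by a GS. Theorem \ref{thm:generic} does not settle this, since it imposes no field equations and concerns regular zeros of invariants of finite order. We now give an example with neither restriction.

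Call a quantity a {\it local invariant} if its value at $x$ depends only on the isometry class of the germ of the metric at $x$. No continuity or finite order is assumed. This includes SPIs, SRIs, Cartan invariants, arbitrary functions of them and their limits.

Take the Schwarzschild metric in Kruskal coordinates,
\[
g_0=-\frac{32M^3}{r}e^{-r/2M}dU\,dV+r^2d\Omega^2,\qquad
UV=\left(1-\frac r{2M}\right)e^{r/2M},
\]
on the region
\[
\mathcal D=\{|U|<1,\ 0<V<V_1\}\times S^2 .
\]
This region contains the entire future horizon $U=0$ before a given advanced time. Let $\mathcal D_+$ be the part over the open northern hemisphere.

For the metrics below, $L=-\nabla U$ will be null and tangent to the $V$-lines. We say that a marginal surface is {\it enclosing} if it projects onto $S^2$ and $\ell$ is outgoing, in the sense that $n$ is nowhere parallel to $L$. Any marginal graph over $S^2$ with its usual outgoing normal qualifies, since $L$ is the outgoing normal of every spacelike plane annihilated by $dU$. No closeness to a round sphere is required.

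\begin{thm}\label{thm:vacuum}
For sufficiently small $V_1$ there are smooth vacuum metrics $g_\epsilon$ on $\mathcal D$, converging smoothly to $g_0$ and equal to $g_0$ on $\mathcal D_+$, with the following properties for small $\epsilon\neq0$.
\begin{enumerate}
\item[(a)] There is a nowhere timelike apparent horizon in $\mathcal D$ with enclosing leaves.
\item[(b)] Every enclosing marginal surface in $\mathcal D$ lies in $U<0$. In particular, none meets the hypersurface $r=2M$ in $\mathcal D_+$.
\item[(c)] No nowhere timelike tube in $\mathcal D$ with enclosing leaves is a GS. Any set that is defined by conditions on local invariants and contains such a tube also contains an open region of spacetime.
\end{enumerate}
\end{thm}

Part (c) covers all spacelike dynamical horizons with enclosing leaves. It also covers the tube traced by strictly stable enclosing marginal surfaces in any spacelike slicing, since in vacuum such a tube is nowhere timelike \cite{AMS}.

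The mechanism is related to the ``clairvoyance'' of trapped surfaces described by Bengtsson and Senovilla \cite{BS}, and the maximum principle is used much as in \cite{AG}. In the Vaidya examples of \cite{BS} the spherical horizon is still a GS. Here every horizon is displaced.

\begin{proof}
{\it The metrics.} We pose characteristic data on the null hypersurfaces $V=0$ and $U=-1$. On $V=0$, $|U|\le1$, we keep the Schwarzschild data. On the sphere of intersection we keep the Schwarzschild metric, expansions and torsion. On $U=-1$ we replace the conformal class of the round metric $\gamma$ by that of $\gamma\exp(\epsilon V\Pi)$, where $V$ is the same function of the affine parameter as for $g_0$. Here $\Pi\not\equiv0$ is a smooth trace-free symmetric endomorphism field on $S^2$, supported within angle $\pi/4$ of the south pole.

The only constraint is the Raychaudhuri equation, an ordinary differential equation for the conformal factor along each generator. For small $\epsilon$ its solution is regular, and it has the Schwarzschild value off the support of $\Pi$.

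The vacuum characteristic problem is well posed \cite{Rendall}. Moreover, smooth data satisfying the constraints have a smooth development, unique in double null coordinates, along the whole of either initial hypersurface, with thickness and bounds controlled by the size of the data \cite{Luk}. We thus obtain $g_\epsilon$ for $|U|\le1$ and $0\le V\le V_1$, with $V_1$ independent of $\epsilon$, and $g_\epsilon\to g_0$ smoothly. Both $U$ and $V$ are optical functions, and we take the angles to be constant along $L$.

Along a causal curve of $g_0$ in this region, $d\Omega^2\le C\,dU\,dV$. By the Cauchy--Schwarz inequality the curve covers an angle of at most $\sqrt{2CV_1}$. Choose $V_1$ so that this is less than $\pi/4$. The causal past of $\mathcal D_+$ then meets only unperturbed data, and uniqueness gives $g_\epsilon=g_0$ on $\mathcal D_+$.

On $V=0$ the ingoing expansion and shear vanish. The null structure equations \cite[Sec.~2.2]{Luk} then show that the torsion stays zero, that the outgoing shear is parallel along the generators, and that the rate of change of the outgoing expansion is fixed by the Gaussian curvature $1/4M^2$. So on $V=0$ the expansion $\theta_L=\nabla_aL^a$ has its Schwarzschild value, a negative multiple of $U$, while the shear $\sigma_L$ is a non-zero multiple of $\epsilon\Pi$.

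The Raychaudhuri equation $L\theta_L=-\frac12\theta_L^2-|\sigma_L|^2$ now gives, in $\mathcal D$,
\begin{equation}
\theta_L<0\ \text{ for }U>0,\qquad \theta_L\le0\ \text{ for }U=0. \label{barrier}
\end{equation}
The second inequality is strict along every generator on which $\Pi\neq0$.

{\it Part (a).} On a round section of the Schwarzschild horizon, with the usual scaling, $\mathcal L=\nabla_S^2-1/4M^2$. This operator is invertible. For $V$ in a compact subinterval of $(0,V_1)$ and small $\epsilon$, the implicit function theorem gives a marginal sphere in each ingoing hypersurface $V=\text{const}$, depending smoothly on $V$. These spheres form a tube. By continuity $\tn<0$ and $X_0<0$, so it is an apparent horizon.

The normal part $\alpha\ell+\beta n$ of its evolution vector has $\alpha>0$, because $V$ increases while $n(V)=0$. By \eqref{var}, $\mathcal L\beta=|\sigma|^2\alpha\geq0$. The maximum principle gives $\beta\le0$, so the tube is nowhere timelike.

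{\it Part (b).} On an enclosing marginal surface $S$, decompose
\[
L=\alpha\ell+\beta n-\nabla_SU .
\]
Here $\alpha>0$, since $n$ is not parallel to $L$, and $\beta=|\nabla_SU|^2/2\alpha$, since $L$ is null. Computing $\bar q^{ab}\nabla_aL_b$ in two ways gives
\[
\beta\,\tn-\nabla_S^2U=\theta_L+2\ell^an^b\nabla_aL_b .
\]
From $L^a\nabla_aL_b=0$ we also have
\[
\alpha\,\ell^an^b\nabla_aL_b=(\nabla_SU-\beta n)^an^b\nabla_aL_b .
\]
Hence there is a smooth vector field $X'$ on $S$ with
\begin{equation}
\nabla_S^2U+X'\cdot\nabla_SU=-\theta_L. \label{mp}
\end{equation}
By \eqref{barrier}, $U$ cannot have a positive maximum on $S$. So $U\le0$.

Write $\theta_L(U,V,y)=\theta_L(0,V,y)+X_0'U$ with $X_0'$ smooth. Then
\begin{equation}
\nabla_S^2U+X'\cdot\nabla_SU+X_0'U=-\theta_L(0,V,y)\ge0.
\end{equation}
The strong maximum principle needs no sign condition on $X_0'$ when the maximum is zero. It shows that either $U<0$ everywhere on $S$ or $U\equiv0$. In the second case $S$ is a closed spacelike surface in $U=0$, so it meets every generator. There $\ell$ is parallel to $L$, so $\theta_L=0$ on $S$. This contradicts the strict inequality on the generators with $\Pi\neq0$.

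{\it Part (c).} Let $\Hh$ be such a tube, and take $x\in\Hh\cap\mathcal D_+$. By (b), the metric near $x$ is that of the Schwarzschild exterior. There, any two points with the same $r$ have isometric neighbourhoods, so every local invariant is a function of $r$ alone.

The level sets of $r$ are timelike, and $\Hh$ is not. Thus $dr$ does not vanish on $T_x\Hh$, and $r$ takes all values near $r(x)$ on $\Hh$. A condition on local invariants that holds on $\Hh$ therefore holds on a full neighbourhood of $x$.
\end{proof}

Part (b) applies to tubes of any signature. Every local criterion that selects the horizon of the Schwarzschild solution, including $J=0$, selects $r=2M$ in $\mathcal D_+$. No enclosing marginal surface in $\mathcal D$ passes through any of these points. There is no conflict with Theorem \ref{thm:main}, since the Schwarzschild horizon has $D\tl=0$ and violates \eqref{nondeg}.

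\section{Conclusions}\label{sec:end}

We have extended the invariant characterization of spherically symmetric apparent horizons and wormhole throats to all nearby metrics. The SRI $A$ selects a null foliation, and with it a tube of marginal spheres that involves no choice of slicing. The invariants $J_N$, $P_N$ and $Q_N$ give the position and type of this tube to arbitrary order in the perturbation, and their limits do so exactly for analytic perturbations.

We have also found two obstructions to exact detection. For generic metrics, no SPI or SRI of any order detects a transverse tube. In vacuum, an arbitrarily weak gravitational wave can push every dynamical horizon in a region into a part that is still exactly Schwarzschild, where no local invariant distinguishes it from its surroundings. The third GS conjecture of \cite{GS} therefore fails for apparent horizons. These results do not exclude the existence of algebraically special hypersurfaces as proposed in \cite{CMS}; they concern whether an invariantly defined hypersurface can be foliated by marginal surfaces.

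Some questions remain open. Theorem \ref{thm:main} covers a neighbourhood of the spherical metrics, and we have not treated rapidly rotating backgrounds. Theorem \ref{thm:generic} concerns regular zeros, and genericity among all metrics rather than among solutions of a fixed matter model. Theorem \ref{thm:vacuum} concerns a region around the horizon and makes no assertion about its asymptotically flat extensions.

\end{document}
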